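\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tq}{\tilde q}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title[Local statistics of partitions]{Equidistribution and identities for local statistics of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
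We call a partition statistic local if, like Dyson's rank, it is read off from boundedly many rows and columns of the Ferrers diagram by congruences and by linear conditions on the gaps between them. We determine all moduli and all arithmetic progressions on which a local statistic can be equidistributed. Only the two cases found by Dyson occur, namely modulus $5$ within $5n+4$ and modulus $7$ within $7n+5$. In particular, no local statistic explains Ramanujan's congruence modulo $11$. More generally, every identity for local statistics on a progression reduces to one for the rank to the moduli $5,7,8,9$, and $12$. These results follow from a linear independence theorem for a family of $q$-series, most of which are neither modular nor mock modular.
\end{abstract}
\maketitle

\section{Introduction}

Write a partition of $n$ as $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$, padded with zeros. Let $|\lambda|=n$ be its size and $\lambda'$ its conjugate. Ramanujan discovered that the number $p(n)$ of partitions of $n$ satisfies
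\begin{align*}
p(5n+4)&\equiv0\pmod 5,\\
p(7n+5)&\equiv0\pmod 7,\\
p(11n+6)&\equiv0\pmod{11}.
\end{align*}
We say that a statistic with values in $\Z/t\Z$ is {\it equidistributed} on the progression $An+B$ if, for all sufficiently large $n\equiv B\pmod A$, it takes each value on exactly $p(n)/t$ partitions of $n$. Dyson \cite{Dy} conjectured, and Atkin and Swinnerton-Dyer \cite{ASD} proved, that the {\it rank} $\lambda_1-\lambda_1'$ is equidistributed modulo $5$ on $5n+4$ and modulo $7$ on $7n+5$. The rank does not work modulo $11$, and Dyson predicted a statistic ``similar to, but more recondite than, the rank'' that would. The crank of Andrews and Garvan \cite{AG} appeared 44 years later, and further cranks were built by Garvan, Kim, and Stanton \cite{GKS}. Unlike the rank, these statistics are defined in terms of rows and columns of unbounded index.

Ono \cite{Ono} and Ahlgren and Ono \cite{AO} showed that $p(n)$ has congruences to every modulus prime to $6$. Bringmann and Kane \cite{BK2} asked which congruences arise from equalities like Dyson's. Let $N(r,t;n)$ count the partitions of $n$ of rank $r$ modulo $t$. For odd $t\geq11$ and $0\leq r<s<t/2$, they proved in \cite{BK1} that $N(r,t;n)>N(s,t;n)$ for large $n$. In \cite{BK2} they obtained a similar theorem for the full rank of $2$-marked Durfee symbols. These results treat one statistic at a time, and they rest on the mock modularity of its generating function \cite{BO}. They leave open whether another statistic of the same shape, such as a combination of Atkin's successive ranks $\lambda_i-\lambda_i'$, succeeds where the rank fails. We answer this question for all such statistics at once.

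Put $g_i:=\lambda_i-\lambda_{i+1}$ and $m_i:=\lambda_i'-\lambda_{i+1}'$, so that $m_i$ is the multiplicity of the part $i$. A subset of $\N_0^d$ is a {\it Presburger set} if it is a finite Boolean combination of sets defined by linear inequalities and linear congruences with integer coefficients. We call a function $w$ on partitions {\it local} if, for some $k,M\in\N$,
\begin{equation}\label{eqn:local}
w(\lambda)=f\left(\lambda_1\bmod M,\ \lambda_1'\bmod M;\ g_1,\dots,g_k,m_1,\dots,m_k\right),
\end{equation}
where $f$ takes finitely many values and the level sets of each $f(a,b;\cdot)$ are Presburger sets. For example, any function of the residues of $\lambda_1,\dots,\lambda_k,\lambda_1',\dots,\lambda_k'$ to any modulus is local. This includes the reduction modulo $t$ of any integer-valued polynomial in these quantities. One may also distinguish cases by conditions such as $\lambda_1=\lambda_2$, or $m_1=0$, or $m_2>3g_1$.

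\begin{theorem}\label{thm:main}
Let $t\geq2$. A local statistic with values in $\Z/t\Z$ that is equidistributed on $An+B$ exists if and only if one of the following holds.
\begin{enumerate}
\item We have $t=5$, $5\mid A$, and $B\equiv4\pmod5$.
\item We have $t=7$, $7\mid A$, and $B\equiv5\pmod7$.
\end{enumerate}
\end{theorem}

Thus every crank modulo $11$ is more recondite than the rank in a precise sense. The same holds for any statistic explaining a congruence modulo $25$, $35$, or $49$, or a congruence of Ahlgren and Ono that does not follow from Ramanujan's.

Equidistribution is one kind of identity, and we can constrain all of them. With $(a)_n=(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)$, let
\begin{equation}\label{eqn:F}
F(x,y;q):=\sum_\lambda x^{\lambda_1}y^{\lambda_1'}q^{|\lambda|}=\sum_{n=0}^\infty\frac{(xy)^nq^{n^2}}{(xq)_n(yq)_n}.
\end{equation}
This is a case of Fine's function \cite{Fine}, and $R(x;q):=F(x,x^{-1};q)$ is the rank generating function. Let $\E$ be the set of roots of unity of order $2,3,4,5,6,7,8,9$, or $12$.

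\begin{theorem}\label{thm:identities}
Let $w$ be a local function with values in $\Qb$. Suppose that $\sum_{|\lambda|=n}w(\lambda)=0$ for all large $n$ in some arithmetic progression. Then there are $\rho,\rho_x\in\Qb(q)$ such that
$$
\sum_\lambda w(\lambda)q^{|\lambda|}=\rho(q)+\sum_{x\in\E}\rho_x(q)R(x;q).
$$
\end{theorem}

The orders in $\E$ are the divisors greater than $1$ of $5,7,8,9$, and $12$. Rank identities are known for each of these five moduli \cite{ASD,LS,SG}. Both theorems are deduced from the following one.

\begin{theorem}\label{thm:independence}
Suppose that
\begin{equation}\label{eqn:relation}
\sum_{j\in J}\rho_j(q)F(x_j,y_j;\xi_jq)\in\Qb(q),
\end{equation}
where $J$ is finite, the $\rho_j\in\Qb(q)$ are nonzero, $x_j,y_j,\xi_j$ are roots of unity, and the pairs $(\{x_j,y_j\},\xi_j)$ are distinct. Then $x_jy_j=1$ and $x_j\in\E$ for every $j\in J$.
\end{theorem}

\begin{remarks}\leavevmode
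\begin{enumerate}
\item For $xy\neq1$ the theory of harmonic Maass forms is in general not available. The growth of the coefficients is then governed by dilogarithms; see Bridges, Franke, and Garnowski \cite{BFG} for $y=1$. Two terms of \eqref{eqn:relation} may have the same growth rate, so we do not look for a dominant term. We show instead that a relation splits exactly, at every root of unity, according to certain values of Clausen's function. These values, taken at all roots of unity together, almost determine a term.
\item The analytic input is a transformation law in the spirit of Zagier's holomorphic quantum modular forms. We prove it by factoring an integral of Faddeev's quantum dilogarithm. This technique is that of Garoufalidis and Kashaev \cite{GK}, and Garoufalidis and Wheeler \cite{GW} proved such laws for the general $q$-hypergeometric equation. We give a direct proof in the degenerate case needed here.
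\item We make no claim about statistics outside \eqref{eqn:local}, such as those involving the sign of the rank or the size of the Durfee square.
\end{enumerate}
\end{remarks}

Section \ref{sec:local} expresses local statistics through $F$, and Section \ref{sec:transformation} contains the transformation law. In Section \ref{sec:splitting} we use it to split relations. The non-modular terms are removed in Section \ref{sec:nonmodular}. The remaining terms are treated in Section \ref{sec:rank}, which completes the proof of Theorem \ref{thm:independence}. Theorems \ref{thm:main} and \ref{thm:identities} are proved in Section \ref{sec:equidistribution}.

\section{Relating local statistics to Fine's function}\label{sec:local}

We first collect some formulas for $F$, omitting $q$ from the notation when convenient. Let
$$
G(x,y):=\sum_{a,b\geq0}\frac{(q)_{a+b}}{(q)_a(q)_b}x^ay^b=\sum_{n=0}^\infty\frac{x^n}{(y)_{n+1}}.
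$$
Removing the first hook of a partition gives $F(x,y)=1+xyq\,G(xq,yq)$. The $q$-Pascal rule gives $(1-x)G(x,y)=1+yG(xq,y)$, and $G$ is symmetric. Hence
\begin{equation}\label{eqn:contiguous}
F(x,y)=(1-x)(1-y)G(x,y),\qquad F(x,y)=1-y+\frac{y}{1-xq}F(xq,y).
\end{equation}
Now write $G(x,y)=(x)_\infty^{-1}\sum_ny^n(xq^{n+1})_\infty$ and apply Euler's expansion to $(xq^{n+1})_\infty$. This gives the meromorphic continuation
\begin{equation}\label{eqn:partialfraction}
G(x,y)=\frac1{(x)_\infty}\sum_{m=0}^\infty\frac{(-1)^mq^{m(m+1)/2}x^m}{(q)_m(1-yq^m)}.
\end{equation}
We also note that $F(x,1)=1/(xq)_\infty$.

\begin{proposition}\label{prop:local}
Let $w$ be as in \eqref{eqn:local}, with values in $\Qb$. There are $\rho\in\Qb(q)$ and $\rho_{x,y}=\rho_{y,x}\in\Qb(q)$, the latter regular at $q=0$, such that
$$
\sum_\lambda w(\lambda)q^{|\lambda|}=\rho(q)+\sum_{x^M=y^M=1}\rho_{x,y}(q)F(x,y;q).
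$$
Moreover, for all $a,b\in\Z/M\Z$,
\begin{equation}\label{eqn:constantterm}
f(a,b;0)+f(b,a;0)=2\sum_{x^M=y^M=1}\rho_{x,y}(0)x^ay^b.
\end{equation}
\end{proposition}

\begin{proof}
The generating function of a Presburger set is rational (see \cite{Woods}), and it stays rational when each variable is replaced by a positive power of $q$. Put $K:=k+1$.

The partitions with Durfee square of side $d<K$ are parametrized by $\N_0^{2d}$, using the gaps of the two partitions attached to the square. In these coordinates $|\lambda|$ is affine with positive coefficients and the level sets of $w$ are Presburger sets. So these partitions contribute a rational function.

For any other $\lambda$, let $\mu$ be the partition left after deleting the first $K$ rows and the first $K$ columns. Put $a:=\mu_1$ and $b:=\mu_1'$, and redefine $g_K:=\lambda_K-K-a$ and $m_K:=\lambda_K'-K-b$. Then $\mu$ and $(g,m)\in\N_0^{2K}$ can be chosen freely, and
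$$
\lambda_1=K+a+\sum_{i\leq K}g_i,\qquad\lambda_1'=K+b+\sum_{i\leq K}m_i,\qquad|\lambda|=K^2+|\mu|+K(a+b)+\sum_{i\leq K}i(g_i+m_i).
$$
The series $W(a,b;q):=\sum_{g,m}w(\lambda)q^{\sum i(g_i+m_i)}$ is rational and depends only on $a,b$ modulo $M$. Its constant term is $f(K+a,K+b;0)$. Expand it as $\sum_{x^M=y^M=1}\widehat W(x,y;q)x^ay^b$. The partitions under consideration then contribute
$$
\sum_{x^M=y^M=1}\widehat W(x,y;q)\,q^{K^2}F(xq^K,yq^K;q).
$$
By \eqref{eqn:F}, the series $q^{K^2}F(xq^K,yq^K)$ differs from $(xy)^{-K}(xq)_K(yq)_KF(x,y)$ by a polynomial. Since $F$ is symmetric in $x$ and $y$, we may take
$$
\rho_{x,y}:=\tfrac12(xy)^{-K}(xq)_K(yq)_K\left(\widehat W(x,y;q)+\widehat W(y,x;q)\right).
$$
Setting $q=0$ gives \eqref{eqn:constantterm}.
\end{proof}

\section{A transformation law}\label{sec:transformation}

Let $e(z):=e^{2\pi iz}$. For $\im\tau>0$ put $q:=e(\tau)$, $\tq:=e(-1/\tau)$, and
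$$
\Phi(z)=\Phi(z;\tau):=\frac{(e(z);q)_\infty}{(\tq\,e(z/\tau);\tq)_\infty}.
$$
Up to a change of variables this is Faddeev's quantum dilogarithm. We use the following standard properties \cite{Fa}, \cite[Appendix A]{AK}. The function $\Phi$ extends meromorphically to $z\in\C$ and $\tau\in\C\setminus(-\infty,0]$. Its zeros are the points $-m-n\tau$ with $m,n\in\N_0$, and its poles are the points $m+n\tau$ with $m,n\in\N$. It satisfies
\begin{gather}
\Phi(z)=(1-e(z))\Phi(z+\tau)=(1-e(z/\tau))\Phi(z+1),\label{eqn:shift}\\
\Phi(z)\Phi(1+\tau-z)=\exp\left(-\frac{\pi i}\tau\left(z^2-(1+\tau)z+\frac{1+3\tau+\tau^2}6\right)\right).\label{eqn:inversion}
\end{gather}
In the strip where the integral converges, one has
\begin{equation}\label{eqn:integral}
\log\Phi(z)=\int\frac{e^{zw}}{(e^w-1)(e^{\tau w}-1)}\frac{dw}w.
\end{equation}
Here the path is the line $e^{-i\arg(\tau)/2}\R$, indented to pass above $0$.

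\begin{lemma}\label{lem:Phi}\leavevmode
\begin{enumerate}
\item Locally uniformly for $|\arg\tau|<\pi/8$, we have $\Phi(z)\to1$ as $z\to\infty$ with $|\arg z-\pi/2|\leq9\pi/32$.
\item Let $0\leq\alpha<1$ and $\beta>0$. As $\tau\to0$ with $|\arg\tau|\leq4\pi/5$,
$$
\log\Phi(\alpha+\beta\tau)=\frac{\Li_2(e(\alpha))}{2\pi i\tau}+O\left(\log\frac1{|\tau|}\right).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Bend the path in \eqref{eqn:integral} into two rays, with arguments $5\pi/16$ and $11\pi/16$, starting slightly above $0$. No pole is crossed. The new integral continues $\log\Phi$ to the given sector, where $\operatorname{Re}(zw)\leq-c|z||w|$ along the path for some $c>0$.

(2) Write $e^{\beta\tau w}/(e^{\tau w}-1)=1/(\tau w)+r(\tau w)$. The first term contributes $\Li_2(e(\alpha))/(2\pi i\tau)$, by summing the residues at $2\pi i\N$. On the left half of the path, $r(\tau w)=O((1+|\tau w|)^{-1})$ and the factor $e^{\alpha w}/(w(e^w-1))$ is $O(1/|w|)$. On the rest of the path, $r(\tau w)=O(e^{\beta|\tau w|})$ and that factor decays exponentially. This gives the error term.
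\end{proof}

Call $u=\alpha+\beta\tau$, with $\alpha,\beta\in\Q$, {\it admissible} if $(\alpha,\beta)=(0,0)$ or $(\alpha,\beta)\notin\Z^2$.

\begin{proposition}\label{prop:S}
Let $u=\alpha+\beta\tau$ and $v=\alpha'+\beta'\tau$ be admissible, and put
$$
H(u,v):=\frac{e(-uv/\tau)\Phi(\tau)}{\Phi(u+\tau)\Phi(v+\tau)}.
$$
Then the function of $\tau$ given by
$$
D(u,v):=F(e(u),e(v);q)-H(u,v)F(e(u/\tau),e(v/\tau);\tq)
$$
extends meromorphically to $|\arg\tau|<\pi/8$.
\end{proposition}

\begin{proof}
Write $x=e(u)$, $y=e(v)$, $\tx=e(u/\tau)$, and $\ty=e(v/\tau)$. If $u=0$ or $v=0$, then $D=0$ because $F(x,1)=1/(xq)_\infty$. Otherwise \eqref{eqn:contiguous} and \eqref{eqn:shift} give
$$
D(u,v)=1-y+\frac{y}{1-xq}D(u+\tau,v),\qquad D(u+1,v)=D(u,v)-\frac{(1-\tx)(1-\ty)}{\ty}H(u,v),
$$
and likewise with $u$ and $v$ exchanged. We may therefore assume that $\alpha,\beta>0$ and $\alpha',\beta'\leq0$. Let $\mathcal W$ be the wedge $|\arg(z+\tau/2)|\leq\pi/4$, and define
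$$
\psi(z):=\frac{\Phi(z+v+\tau)\,e(uz/\tau)}{\tau\,(e(z/\tau)-1)},\qquad\mathcal J(\tau):=\int_{\partial\mathcal W}\psi(z)\,dz,
$$
with the positive orientation.

For $|\arg\tau|<\pi/8$ no pole of $\psi$ lies on $\partial\mathcal W$. On the upper ray $\psi$ decays exponentially, by Lemma \ref{lem:Phi} (1) and because $\alpha,\beta>0$. On the lower ray it has Gaussian decay, by Lemma \ref{lem:Phi} (1) and \eqref{eqn:inversion}. Both bounds are locally uniform in $\tau$. Hence $\mathcal J$ is holomorphic for $|\arg\tau|<\pi/8$.

Now fix $\tau$ with $0<\arg\tau<\pi/8$. The poles of $\psi$ in $\mathcal W$ are simple. They are the points $n\tau$ and $-v+m+1+n\tau$ with $m,n\in\N_0$. We claim that $\psi$ decays exponentially in $\mathcal W$ outside small fixed discs about these points. Write $Z=z+v+\tau=a+b\tau$ with $a,b\in\R$.

If $b\geq1/2$, the product formula gives $\Phi(Z)=O(\exp(-c\max(a,0)^2))$ outside the discs, for some $c>0$. Also $e(uz/\tau)=O(|\tq|^{-\alpha a}|q|^{\beta b})$, so the claim holds in this range. If $b\leq1/2$ and $z\in\mathcal W$ is large, then $a\geq1$, and the product formula shows that $\Phi(1+\tau-Z)$ is bounded away from $0$. Here $\arg(Z^2/\tau)$ stays in a compact subset of $(-\pi,0)$, so \eqref{eqn:inversion} gives Gaussian decay. This proves the claim, and so $\mathcal J$ is $2\pi i$ times the sum of the residues.

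By \eqref{eqn:shift}, the poles $n\tau$ contribute $\Phi(v)\sum_nx^n/(y)_{n+1}=\Phi(v)G(x,y;q)$. The product formula shows that $2\pi i$ times the residue of $\Phi$ at $m+1+(n+1)\tau$ equals
$$
-\tau\,\frac{(q^{n+1};q)_\infty}{(\tq;\tq)_\infty}\cdot\frac{(-1)^m\tq^{\,m(m+1)/2}}{(\tq;\tq)_m}.
$$
Therefore the other poles contribute
$$
-\frac{e(-uv/\tau)}{(\tq;\tq)_\infty}\sum_{n=0}^\infty x^n(q^{n+1};q)_\infty\cdot\tx\ty\tq\sum_{m=0}^\infty\frac{(-1)^m\tq^{\,m(m+1)/2}(\tx\tq)^m}{(\tq;\tq)_m(1-\ty\tq^{\,m+1})}.
$$
The first sum is $(q;q)_\infty/(x;q)_\infty$. By \eqref{eqn:partialfraction}, the second is $(\tx\tq;\tq)_\infty G(\tx\tq,\ty\tq;\tq)$. Thus
$$
\mathcal J=\Phi(v)G(x,y;q)-\frac{e(-uv/\tau)\Phi(\tau)}{\Phi(u)}\left(F(\tx,\ty;\tq)-1\right).
$$
Multiplying by $(1-x)(1-y)/\Phi(v)$ yields $D=(1-x)(1-y)\mathcal J/\Phi(v)-H$. The right-hand side is meromorphic for $|\arg\tau|<\pi/8$.
\end{proof}

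We next move the law to an arbitrary cusp. Let $\Cl(z):=\im\Li_2(z)$ be Clausen's function on the unit circle. For roots of unity $x,y$ and $c,m\in\N$, put
\begin{equation}\label{eqn:kappa}
\varphi_{x,y}(m):=\im(x^m+y^m),\qquad\kappa_{x,y}(c):=\frac{\Cl(x^c)+\Cl(y^c)}{c^2}=\sum_{c\mid m}\frac{\varphi_{x,y}(m)}{m^2}.
\end{equation}
Call a function of $s$ {\it moderate} if, for some $C$, it is holomorphic and $O(|s|^C)$ in the region $|s|>C$, $|\arg s|<3\pi/4$.

\begin{proposition}\label{prop:cusp}
Let $x,y$ be roots of unity, let $r\in\Q$ have denominator $c$, and put $s:=1/(\tau-r)$. Then
$$
F(x,y;e(\tau))=I(s)+\exp\left(-\frac{\kappa_{x,y}(c)s}{2\pi}\right)h(s)\vartheta(s).
$$
Here $I$ extends meromorphically to a neighborhood of a half-line $(C,\infty)$, and $h$ is moderate. The function $\vartheta$ is holomorphic for $\im s<0$ and has a positive integer period. If $c=1$, the functions $h$ for $(x,-1)$ and for $(x,1)$ have quotient a nonzero constant times $s^{1/2}$.
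\end{proposition}

\begin{proof}
Start with constants $u,v\in\Q\cap[0,1)$ such that $x=e(u)$ and $y=e(v)$. Translate $\tau$ by an integer so that $0\leq r<1$. If $r\neq0$, apply Proposition \ref{prop:S}, whose functions $D$ and $H$ are meromorphic at $r$. Then replace $(u,v,\tau,r)$ by $(u/\tau,v/\tau,-1/\tau,-1/r)$ and repeat. These steps preserve admissibility.

The new denominator is the old numerator, so the process ends with $r=0$. For the same reason, the product of the nonzero values of $r$ at which we inverted is $1/c$. In the final variable $\tau_1$ we therefore have $1/\tau_1=s/c^2+r'$ with $r'\in\Q$, and
$$
F(x,y;e(\tau))=I_1(\tau)+H_1(\tau)F(e(u_1),e(v_1);e(\tau_1)).
$$
Here $I_1$ and $H_1$ are meromorphic at the original point $r$. The functions $u_1=\alpha+\beta\tau_1$ and $v_1=\alpha'+\beta'\tau_1$ are admissible, with $e(\alpha)=x^c$ and $e(\alpha')=y^c$. We may take $\alpha,\alpha'\in[0,1)$.

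Apply Proposition \ref{prop:S} once more, and put $I:=I_1+H_1D$. The series $F(e(u_1/\tau_1),e(v_1/\tau_1);e(-1/\tau_1))$ is holomorphic for $\im s<0$ and has an integer period in $s$. It remains to examine $H(u_1,v_1)$. By \eqref{eqn:shift}, changing $\beta$ or $\beta'$ by an integer changes the factors $\Phi$ by functions meromorphic at $\tau_1=0$. So Lemma \ref{lem:Phi} (2) applies to all three factors. Since
$$
\Li_2(e(\alpha))=\pi^2\left(\alpha^2-\alpha+\tfrac16\right)+i\Cl(e(\alpha)),
$$
the function $H_1H$ is the product of $\exp(-\kappa_{x,y}(c)s/(2\pi))$, a factor $e(\theta s)$ with $\theta\in\Q$, and a moderate function $h$. We absorb $e(\theta s)$ into $\vartheta$.

If $c=1$, then $\tau_1=1/s$ and
$$
\frac{H(u,1/2)}{H(u,0)}=e\left(-\frac{us}2\right)\frac{\Phi(\tau_1)}{\Phi(\tau_1+1/2)}.
$$
By \eqref{eqn:shift}, and by \eqref{eqn:inversion} at $z=\tau_1$ and $z=1/2$, the square of the last quotient is $2is\,e(-s/8)$. This gives the final claim.
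\end{proof}

\section{Splitting a linear relation}\label{sec:splitting}

We need versions of two classical uniqueness theorems. The first is in the style of Carlson and Watson.

\begin{lemma}\label{lem:carlson}
Let $h$ be moderate, let $s_0\in\R$, and let $L,\delta>0$. If $h(s_0+kL)=O(e^{-\delta k})$ as $k\to\infty$ through integers, then $h=0$.
\end{lemma}

\begin{proof}
After an affine change of variable and division by a power of $s+2$, we may assume the following. The function $h$ is holomorphic and $O((1+|s|)^{-2})$ on the closed sector $|\arg(s+1)|\leq2\pi/3$, and $h(k)=O(e^{-\delta k})$. Integrating upwards along the boundary of this sector, put
$$
\chi(z):=\frac1{2\pi i}\int h(s)e^{sz}ds.
$$
Then $\chi$ is holomorphic for $|\arg z|<\pi/6$, and $\chi(z)=O(e^{-z})$ for $z>0$. By Cauchy's formula, $h(s)=\int_0^\infty\chi(z)e^{-sz}dz$ for $\operatorname{Re}s\geq0$. Hence, for $|X|<1$,
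$$
\sum_{k=0}^\infty h(k)X^k=\int_1^\infty\frac{\chi(\log w)}{w-X}\,dw.
$$
The left-hand side is holomorphic for $|X|<e^\delta$. The right-hand side jumps by $2\pi i\chi(\log X)$ across $(1,\infty)$. So $\chi$ vanishes on $(0,\delta)$, and therefore identically.
\end{proof}

The second is the P\'olya--Carlson theorem over a number field.

\begin{lemma}\label{lem:polya}
If a sum $\sum_j\rho_j(q)F(x_j,y_j;\xi_jq)$ with $\rho_j\in\Qb(q)$ and roots of unity $x_j,y_j,\xi_j$ extends meromorphically across an arc of $|q|=1$, then it lies in $\Qb(q)$.
\end{lemma}

\begin{proof}
After clearing denominators, the sum is a power series $\sum a_nq^n$ over the integers of a number field, and all its conjugates converge for $|q|<1$. Let $\Delta_n:=\det(a_{i+j})_{0\leq i,j\leq n}$. P\'olya \cite{Po} showed that $\limsup|\Delta_n|^{1/n^2}$ is at most the capacity of the complement of the domain of holomorphy in the variable $1/q$. This bound is less than $1$ for our series and at most $1$ for its conjugates. The norm of the algebraic integer $\Delta_n$ thus tends to $0$, so $\Delta_n=0$ for large $n$. Kronecker's criterion gives the result.
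\end{proof}

Assume \eqref{eqn:relation}, and fix a root of unity $\omega=e(r)$. Write $\xi_j=e(r_j)$, and apply Proposition \ref{prop:cusp} to the $j$-th term at the cusp $r+r_j$. The variable $s=1/(\tau-r)$ is the same for every $j$. We obtain functions $I_j,h_j,\vartheta_j$ and numbers
$$
\kappa_j(\omega):=\kappa_{x_j,y_j}(\ord(\xi_j\omega)).
$$
The functions $a_j(s):=\rho_j(e(\tau))h_j(s)$ are moderate.

\begin{proposition}\label{prop:splitting}
For every $\kappa\in\R$, the sum of the terms of \eqref{eqn:relation} with $\kappa_j(\omega)=\kappa$ lies in $\Qb(q)$. If the corresponding $a_j$ are linearly independent over $\C$, then each of these terms lies in $\Qb(q)$.
\end{proposition}

\begin{proof}
For each $\kappa$, choose a $\C$-basis of the span of the $a_j$ with $\kappa_j(\omega)=\kappa$. Use the $a_j$ themselves if they are independent. List all the basis elements as $b_1,\dots,b_d$, with corresponding values $\kappa^{(1)},\dots,\kappa^{(d)}$ of $\kappa$. Put $A_i(s):=\exp(-\kappa^{(i)}s/(2\pi))b_i(s)$. Then \eqref{eqn:relation} becomes
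\begin{equation}\label{eqn:system}
\sum_{i=1}^dA_i(s)\Theta_i(s)=U(s).
\end{equation}
The $\Theta_i$ are $\C$-linear combinations of the $\vartheta_j$, so they have a common period $L\in\N$. The function $U$ is meromorphic near a half-line.

Fix a large real $s_0$. We claim that the vectors $(A_i(s_0+kL))_i$, for $k\in\N_0$, span $\C^d$. Otherwise $\sum_ic_iA_i(s_0+kL)=0$ for all $k$, with constants $c_i$ that are not all zero. Let $\kappa$ be the least $\kappa^{(i)}$ with $c_i\neq0$. Then the moderate function $\sum_{\kappa^{(i)}=\kappa}c_ib_i$ is exponentially small at the points $s_0+kL$. By Lemma \ref{lem:carlson} it vanishes, contrary to the choice of the $b_i$.

Choose $k_1,\dots,k_d$ with $\det(A_i(s_0+k_lL))\neq0$. For $s$ near $s_0$ with $\im s<0$, evaluate \eqref{eqn:system} at $s+k_1L,\dots,s+k_dL$. By periodicity and Cramer's rule, every $\Theta_i$ extends meromorphically to a neighborhood of $s_0$. Each expression in the proposition is a sum of some of the functions $\rho_jI_j$ and some of the functions $A_i\Theta_i$. It therefore extends across an arc of $|q|=1$, and Lemma \ref{lem:polya} applies.
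\end{proof}

\section{Relations between non-modular specializations}\label{sec:nonmodular}

Call $i,j\in J$ {\it equivalent} if $\kappa_i(\omega)=\kappa_j(\omega)$ for all roots of unity $\omega$. By finitely many applications of Proposition \ref{prop:splitting}, the part of \eqref{eqn:relation} belonging to any equivalence class is rational. We now determine the classes.

Note that $\varphi_{x,y}$ vanishes identically exactly when $xy=1$ or $\{x,y\}=\{1,-1\}$. If $\varphi_{x,y}(1)=0$, then $y=x^{-1}$ or $y=-x$. It follows that $\varphi_{x,y}(1)=\varphi_{x,y}(2)=0$ forces $\varphi_{x,y}=0$.

\begin{lemma}\label{lem:separation}
Let $x,y,x',y',\eta$ be roots of unity. Suppose that $\kappa_{x,y}(\ord\omega)=\kappa_{x',y'}(\ord(\eta\omega))$ for all roots of unity $\omega$. Then $\varphi_{x,y}=\varphi_{x',y'}$. If this function is not zero, then either $\eta=1$, or $\eta=-1$ and $y=-x$.
\end{lemma}

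\begin{proof}
Abbreviate the functions to $\kappa,\kappa',\varphi,\varphi'$. By M\"obius inversion in \eqref{eqn:kappa}, $\kappa$ determines $\varphi$. This settles the case $\eta=1$ and the case $\varphi=0$, so assume $\eta\neq1$ and $\varphi\neq0$. For a prime $p$ and $p\nmid m$, M\"obius inversion also gives
\begin{equation}\label{eqn:mobius}
\frac{\varphi(p^jm)}{(p^jm)^2}=\sum_{p\nmid k}\mu(k)\left(\kappa(p^jkm)-\kappa(p^{j+1}km)\right).
\end{equation}
The series converges absolutely, since $\kappa(c)=O(c^{-2})$.

Suppose that $p^a$ exactly divides $\ord\eta$, with $a\geq1$. Fix the prime-to-$p$ component of $\omega$, of order $c$ say, and vary its $p$-component $\omega_p$. The $p$-component of $\eta\omega$ has order $p^a$ whenever $\ord\omega_p<p^a$. If $p$ is odd, this also happens when $\omega_p$ is the $p$-component of $\eta$. Thus $\kappa(p^jc)$ is independent of $j$ for $0\leq j\leq a-1$, and for $0\leq j\leq a$ if $p$ is odd. If $p$ is odd, or if $p=2$ and $a\geq3$, then \eqref{eqn:mobius} gives $\varphi(1)=\varphi(2)=0$, which is impossible. Hence $\ord\eta=2b$ with $b\in\{1,2\}$, and $\varphi(1)=0$ if $b=2$.

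For odd $c$ the hypothesis now gives
$$
\kappa(bc)=\kappa'(2bc),\qquad\kappa(2bc)=\kappa'(bc),\qquad\kappa(2^jbc)=\kappa'(2^jbc)\quad(j\geq2).
$$
By \eqref{eqn:mobius}, we have $\varphi=\varphi'$ on the multiples of $4b$, and for odd $m$
\begin{equation}\label{eqn:twoadic}
\varphi'(bm)=-\varphi(bm),\qquad\varphi'(2bm)-\varphi(2bm)=4\varphi(bm).
\end{equation}

We claim that $\varphi(bm)=0$ for all odd $m$. On the odd integers, the functions $m\mapsto z^m$ are linearly independent when $z$ runs over representatives of the roots of unity modulo $\pm1$. Give their span the $\ell^1$-norm of the coefficients. The function $\im z^m$ is zero for real $z$ and has norm $1$ otherwise. Two nonzero functions of this form either agree up to sign or involve disjoint sets of basis elements.

So if the claim fails, the norm of $m\mapsto\varphi(bm)$ is the number $n\geq1$ of non-real entries of $(x^b,y^b)$. By the first equation in \eqref{eqn:twoadic}, the pair $(x'^{\,b},y'^{\,b})$ also has $n$ non-real entries. The left-hand side of the second equation then has norm at most $2n$, while the right-hand side has norm $4n$. This contradiction proves the claim.

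If $b=2$, we obtain $\varphi(1)=\varphi(2)=0$, which is impossible. If $b=1$, then $\eta=-1$. Moreover, $\varphi(1)=0$ gives $y=-x$, and \eqref{eqn:twoadic} gives $\varphi=\varphi'$.
\end{proof}

To deal with a single class we use a Pad\'e argument of a classical type.

\begin{lemma}\label{lem:pade}
Let $x,y\in\C^\times$. The series $1$, $F^+$, and $F^-$, where
$$
F^\pm:=\sum_{n=0}^\infty\frac{(\pm xy)^nq^{n^2}}{(xq)_n(yq)_n},
$$
are linearly independent over $\C(q)$.
\end{lemma}

\begin{proof}
Let $T_n^\pm$ be $F^\pm$ with $(x,y)$ replaced by $(xq^n,yq^n)$. Suppose that $P_1F^++P_2F^-$ is a polynomial, for polynomials $P_1$ and $P_2$. The power series $C_n:=P_1T_n^++(-1)^nP_2T_n^-$ satisfy
$$
C_n-P_1-(-1)^nP_2=\frac{xyq^{2n+1}}{(1-xq^{n+1})(1-yq^{n+1})}\,C_{n+1}.
$$
By induction, $C_n$ is a polynomial of degree at most $n+O(1)$. The left-hand side is divisible by $q^{2n+1}$, so it vanishes for large $n$. Then $C_{n+1}=0$ for large $n$, and so $P_1+(-1)^nP_2=0$ for large $n$. Hence $P_1=P_2=0$.
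\end{proof}

\begin{proposition}\label{prop:nonmodular}
In \eqref{eqn:relation}, every $j$ satisfies $x_jy_j=1$ or $\{x_j,y_j\}=\{1,-1\}$.
\end{proposition}

\begin{proof}
Otherwise some class contains a term $F(x,y;\xi q)$ with $\varphi_{x,y}\neq0$. Replacing $q$ by $\xi^{-1}q$, we may assume that $\xi=1$. By the linear independence of characters, a nonzero $\varphi_{x,y}$ determines the non-real entries of $(x,y)$, with multiplicity. So by Lemma \ref{lem:separation}, the class is one of the following:
\begin{enumerate}
\item a single term $F(x,y;q)$;
\item the two terms $F(x,-x;q)$ and $F(x,-x;-q)$;
\item the two terms $F(x,1;q)$ and $F(x,-1;q)$.
\end{enumerate}
The sum over the class is rational. In case (1) this contradicts Lemma \ref{lem:pade}. It does so in case (2) as well, because $F(x,-x;-q)=F^-$ when $y=-x$. In case (3) take $\omega=1$. By Proposition \ref{prop:cusp}, the quotient of the two functions $a_j$ is $s^{1/2}$ times a nonzero function meromorphic at $\infty$, so it is not constant. By Proposition \ref{prop:splitting} each term is rational, and we are back in case (1).
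\end{proof}

\section{Relations between rank generating functions}\label{sec:rank}

The series that remain are the $R(x;\xi q)$, including the partition generating function $R(1;\xi q)$, and the $Q(\xi q)$, where $Q(q):=F(1,-1;q)=1/(-q)_\infty$. For $|\theta|\leq1/2$, put
$$
\Lambda(e(\theta)):=\tfrac16\max(1-6|\theta|,0)^2.
$$

\begin{lemma}\label{lem:growth}
Let $Z$ be $Q$ or $R(x;\cdot)$, with $x$ a root of unity, and let $\xi$ have order $c$. As $\eps\to0^+$,
\begin{equation}\label{eqn:expansion}
Z(\xi e^{-\eps})=\eps^{-\sigma}e^{-\eps/24}\sum_\nu\gamma_\nu e^{\pi^2\nu/\eps}+O(\eps^{-1/2}).
\end{equation}
The sum is over finitely many positive rationals $\nu$, which we call exponents, and the $\gamma_\nu$ are nonzero constants. Moreover, the following hold.
\begin{enumerate}
\item For $Z=Q$ we have $\sigma=0$ and $\nu\leq1/(6c^2)$. There are no exponents if $c=1$, and $1/24$ is an exponent if $c=2$.
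\item For $Z=R(x;\cdot)$ we have $\sigma=\pm1/2$ and $\nu\leq\Lambda(x^c)/c^2$. If $c=1$ and $\Lambda(x)>0$, then $\Lambda(x)$ is an exponent. Every prime in the denominator of an exponent divides $6c\ord x$.
\end{enumerate}
\end{lemma}

\begin{proof}
In terms of Dedekind's $\eta$-function, $q^{-1/24}Q=\eta(\tau)/\eta(2\tau)$ and $q^{-1/24}R(1;q)=1/\eta(\tau)$. In these cases the claims follow from the transformation law of $\eta$.

For $x\neq1$, the function $q^{-1/24}R(x;q)$ is the holomorphic part of a harmonic Maass form of weight $1/2$. Its shadow is a cusp form, and its level involves only primes dividing $6\ord x$. This is due to Bringmann and Ono \cite{BO}, building on Zwegers \cite{Zw}; for general orders see also \cite[Theorem 7.1]{Za} and \cite{Ga}. The non-holomorphic part is bounded as $\eps\to0^+$. So the Fourier expansion at the cusp corresponding to $\xi$ gives \eqref{eqn:expansion} and the claim about denominators.

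To bound the exponents we use \eqref{eqn:F}. Split the products into residue classes modulo $c$ and compare each class with an integral. Uniformly in $n$, with $V=cn\eps$, the $n$-th term of $R(x;\xi e^{-\eps})$ has absolute value
$$
\exp\left(\frac{S(V)}{c^2\eps}+o\left(\frac1\eps\right)\right),\qquad S(V):=-V^2-2\int_0^V\log\left|1-x^ce^{-v}\right|dv.
$$
Write $x^c=e(\pm\theta)$ with $0\leq\theta\leq1/2$. Then $S'(V)=-2\log|e^V-e(\theta)|$. If $\theta\geq1/6$, the maximum of $S$ on $[0,\infty)$ is $S(0)=0$. If $\theta<1/6$, it is attained at $e^V=2\cos2\pi\theta$. For $0<\theta<1/6$, the derivative of this maximum with respect to $\theta$ is
$$
-4\pi\left(\arg\left(1-e(\theta)e^{-V}\right)-\arg(1-e(\theta))\right)=-2\pi^2(1-6\theta).
$$
Hence $\max S=\pi^2\Lambda(x^c)$ in all cases, which gives the bound on $\nu$. For $c=1$ all terms of the series are positive, so the bound is attained.
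\end{proof}

We shall use the lemma in the following way. Insert $q=e^{-\eps}$ and \eqref{eqn:expansion} into a relation \eqref{eqn:relation} among these series. The total coefficient of each $e^{\pi^2\nu/\eps}$ is meromorphic in $\eps^{1/2}$ at $0$, and the remainder grows at most polynomially. So each of these coefficients vanishes identically.

\begin{proof}[Proof of Theorem \ref{thm:independence}]
By Proposition \ref{prop:nonmodular}, only the series $R(x;\xi q)$ and $Q(\xi q)$ occur. We may replace $q$ by any root of unity times $q$. Since \eqref{eqn:relation} is an identity of formal series, we may also apply any automorphism of $\Qb$. Recall that $R(x;q)=R(x^{-1};q)$, and that $c=\ord\xi$.

Suppose that some $R(1;\xi q)$ occurs. We may assume that $\xi=1$. No other term has the exponent $1/6$, which is a contradiction.

Suppose that some $Q(\xi q)$ occurs. We may assume that $\xi=-1$. Among the terms with exponent $1/24$, only this one carries integral powers of $\eps$. This is again a contradiction.

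Let $N$ be the largest order of any $x$ that occurs, and suppose that $N\geq13$. We may assume that $R(e(1/N);q)$ occurs. It has the exponent $\Lambda(e(1/N))>1/24$. Terms with $c\geq2$ have exponents at most $1/24$. The other terms with $c=1$ have smaller exponents, by the choice of $N$. Hence all orders are at most $12$.

If the order $11$ occurs, we may assume that $R(e(1/11);q)$ does. It has the exponent $25/726$. Any other term with this exponent must have $11\mid c\ord x$. If $11\mid c$, its exponents are at most $1/726$. Otherwise $\ord x=11$, and $\Lambda(x^c)/c^2\geq25/726$ forces $c=1$ and $x=e(\pm1/11)$. So the order $11$ does not occur.

Finally, if the order $10$ occurs, we may assume that $R(e(1/10);q)$ does. It has the exponent $2/75$. Any other term with this exponent must have $5\mid c\ord x$. If $5\mid c$, its exponents are at most $1/150$. Otherwise $x^c$ has order $5$ or $10$, and $\Lambda(x^c)/c^2\geq2/75$ forces $c=1$ and $x=e(\pm1/10)$. So the order $10$ does not occur either, and every $x$ lies in $\E$.
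\end{proof}

\section{Identities and equidistribution}\label{sec:equidistribution}

\begin{proof}[Proof of Theorem \ref{thm:identities}]
Let the progression be $An+B$, and put $\Psi(q):=\sum_\lambda w(\lambda)q^{|\lambda|}$. The hypothesis says that $\sum_{\xi^A=1}\xi^{-B}\Psi(\xi q)$ is a polynomial. Insert the expansion of Proposition \ref{prop:local}. The coefficient of $F(x,y;q)$ is then $\rho_{x,y}$ or $2\rho_{x,y}$. By Theorem \ref{thm:independence}, $\rho_{x,y}=0$ unless $xy=1$ and $x\in\E$.
\end{proof}

For Theorem \ref{thm:main} we need two more published results. First, Radu \cite{Ra} proved that there is no arithmetic progression on which $p(n)$ is always even, and none on which it is always divisible by $3$.

Second, put $\delta_5:=4$ and $\delta_7:=5$. Let $t\in\{5,7\}$, and let $0\leq b<t$ with $b\neq\delta_t$. Theorems 4 and 5 of \cite{ASD} show that some linear combination of the series
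$$
\sum_{n=0}^\infty\Big(N(r,t;tn+b)-N(s,t;tn+b)\Big)q^n
$$
is, up to an additive constant, an infinite product $\Pi_{t,b}(q)$. This product is a quotient of factors $(q^j;q^t)_\infty$ with $1\leq j\leq t$, and it has one more factor in the denominator than in the numerator. For example, $\Pi_{5,1}=(q^5;q^5)_\infty/((q;q^5)_\infty(q^4;q^5)_\infty)$. In particular,
\begin{equation}\label{eqn:product}
\log\Pi_{t,b}(e^{-t\eps})\sim\frac{\pi^2}{6t^2\eps}\qquad(\eps\to0^+).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In cases (1) and (2) the rank is equidistributed, by \cite{ASD}. Conversely, suppose that a local statistic is equidistributed modulo $t$ on $An+B$. Then $t\mid p(n)$ on a subprogression, so $\gcd(t,6)=1$ by Radu's theorem. We may assume that $2520\mid M$ in \eqref{eqn:local}.

For $j\in\Z/t\Z$, let $w_j$ be the indicator function of the value $j$, and let $f_j$ be the corresponding function in \eqref{eqn:local}. Put $v_j(a,b):=f_j(a,b;0)+f_j(b,a;0)$. These functions take values in $\N_0$, and $\sum_jv_j=2$. Apply Proposition \ref{prop:local} and the proof of Theorem \ref{thm:identities} to $w_j-1/t$. We obtain rational functions $\rho_{j,x}=\rho_{j,x^{-1}}$, regular at $0$, such that
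\begin{gather}
\sum_\lambda\left(w_j(\lambda)-\frac1t\right)q^{|\lambda|}-\sum_{x\in\E}\rho_{j,x}(q)R(x;q)\in\Qb(q),\label{eqn:wj}\\
v_j(a,b)=\frac2t+2\sum_{x\in\E}\rho_{j,x}(0)x^{a-b}.\label{eqn:vj}
\end{gather}

We first determine $t$. By \eqref{eqn:vj}, $v_j$ is an even function of $d:=a-b$ with mean $2/t$. The order of each $x\in\E$ divides $5$, $7$, or $72$. Hence
$$
v_j(d)=n_1+\phi_5(d)+\phi_7(d)+\phi_{72}(d),
$$
where $\phi_m$ is a real function of period $m$ with minimum $0$, and $n_1$ is a constant. The three periods are pairwise coprime. So $n_1=\min v_j$, and each $\phi_m$ takes values in $\N_0$. Let $n_m$ be the sum of $\phi_m$ over a period. Then
$$
\frac2t=n_1+\frac{n_5}5+\frac{n_7}7+\frac{n_{72}}{72}.
$$
Since $\gcd(t,6)=1$, we have $72\mid n_{72}$. Since $2/t<1$, it follows that $n_1=n_{72}=0$. Thus $70/t=7n_5+5n_7$ with $t$ odd. The only solutions with $t>1$ are $(t,n_5,n_7)=(5,2,0)$ and $(7,0,2)$.

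We now determine the progression. By what we have just shown, $v_j$ is an even function from $\Z/t\Z$ to $\N_0$ with sum $2$. It is therefore the sum of the indicator functions of $d_j$ and $-d_j$, for some $d_j$. As $\sum_jv_j=2$, every residue modulo $t$ is of the form $\pm d_j$. By \eqref{eqn:vj},
\begin{equation}\label{eqn:rhozero}
\rho_{j,x}(0)=\frac{x^{d_j}+x^{-d_j}}{2t}\qquad(\ord x=t).
\end{equation}

Suppose that $An+B$ is not contained in $tn+\delta_t$. Passing to a subprogression, we may assume that $t\mid A$ and $B\not\equiv\delta_t\pmod t$. By \eqref{eqn:wj},
$$
\sum_{\xi^A=1}\sum_{x\in\E}\xi^{-B}\rho_{j,x}(\xi q)R(x;\xi q)\in\Qb(q).
$$
Consider the exponent $\nu:=1/(6t^2)$. By Lemma \ref{lem:growth}, a term can have this exponent only if $t\mid c\ord x$, where $c=\ord\xi$. If $t\mid c$, the bound $\nu\leq\Lambda(x^c)/c^2$ forces $c=t$ and $x^t=1$. If $t\nmid c$, then $x^c$ has order $t$. So $\Lambda(x^c)\leq\nu$, which forces $c=1$. In both cases $\ord x=t$ and $\xi^t=1$.

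For such $x$ and $\xi$, let $\gamma(x,\xi)$ be the coefficient of $e^{\pi^2\nu/\eps}$ in the sum in \eqref{eqn:expansion}, or $0$ if $\nu$ is not an exponent. We obtain the identity of rational functions
$$
\sum_{\xi^t=1}\sum_{\ord x=t}\xi^{-B}\gamma(x,\xi)\rho_{j,x}(\xi q)=0.
$$
Put $\Gamma(x):=\sum_{\xi^t=1}\xi^{-B}\gamma(x,\xi)$, so that $\Gamma(x)=\Gamma(x^{-1})$. Setting $q=0$ and using \eqref{eqn:rhozero} gives $\sum_{\ord x=t}\Gamma(x)x^d=0$ for every $d$. Hence $\Gamma(x)=0$ for all $x$ of order $t$.

For $\ord x=t$ and $\xi^t=1$, all exponents of $R(x;\xi e^{-\eps})$ are at most $\nu$. Therefore, for some $\nu'<\nu$,
$$
\sum_{\xi^t=1}\xi^{-B}R(x;\xi e^{-\eps})=O\left(e^{\pi^2\nu'/\eps}\right).
$$
The series $\sum_{n\equiv B\ (\mathrm{mod}\ t)}(N(r,t;n)-N(s,t;n))e^{-n\eps}$ are linear combinations of these expressions, so they satisfy the same bound. This contradicts \eqref{eqn:product} and completes the proof.
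\end{proof}

\end{document}
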